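\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\newcommand{\Ll}{\mathsf{L_1}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cnf}{\ensuremath{\mathsf{CNF}}}
\newcommand{\cnfx}{\ensuremath{\mathsf{CNF}^{\oplus}}}
\newcommand{\prg}{\ensuremath{\mathsf{PRG}}}
\newcommand{\hsg}{\ensuremath{\mathsf{HSG}}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Rej}{\mathsf{Rej}}

\title{Simpler Pseudorandom Generators from Mild Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalan, Meka, Reingold, Trevisan and Vadhan obtained seed length $\tO(\log(n/\eps))$ for three tasks: fooling combinatorial rectangles, fooling read-once \cnf s, and hitting width-3 branching programs. We give a short proof of all three results, with fewer $\log\log$ factors. For the last two tasks the seed length is $O(\log(n/\eps)\log\log n)$.

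The proof rests on one second-moment estimate for products of $[0,1]$-valued functions. It needs no inequalities for symmetric polynomials and no Fourier growth bounds, and it treats clauses of all widths at once. The only result we import is the existence of small-bias spaces.
\end{abstract}

\section{Introduction}

\subsection{Pseudorandom Generators}

A pseudorandom generator (\prg) for a class of tests stretches a short seed into $n$ bits on which every test has nearly the right expectation. For the classes studied here, the target seed length for error $\eps$ is $O(\log(n/\eps))$. This is hardest to approach when $\eps$ is polynomially small. In that regime the best bounds were once $O(\log^{3/2}n)$ for combinatorial rectangles \cite{Lu} and $O(\log^2 n)$ for read-once \cnf s \cite{DETT}. Gopalan, Meka, Reingold, Trevisan and Vadhan \cite{GMRTV}, building on Ajtai and Wigderson \cite{AW}, brought both down to $\tO(\log(n/\eps))$ by iterating mild pseudorandom restrictions. They also deduced a hitting set generator (\hsg) for width-3 branching programs, which \v{S}\'ima and \v{Z}\'ak \cite{SimaZak} had obtained for large constant $\eps$.

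The hard step in \cite{GMRTV} is to show that one restriction preserves the acceptance probability. Its proof uses Rosenthal's inequalities and the Newton--Girard identities, splits the test into groups of similar factors, and recombines the groups through an XOR lemma for sandwiching polynomials.

Two lines of work have revisited this step. The first sharpens the use of \emph{symmetric polynomials}. Gopalan and Yehudayoff \cite{GY} gave a simpler analysis for rectangles from new inequalities and tail bounds for these polynomials. Doron, Hatami and Hoza \cite{DHH20} proved a tail bound for a subset-wise generalization and applied it to read-once \cnf s. The second line uses \emph{Fourier growth}. Forbes and Kelley \cite{FK} found a very clean analysis of one restriction, which becomes efficient enough for our classes when combined with a bound on the Fourier mass of each level. Such bounds are proved in \cite{CHRT} for branching programs, and by Lee \cite{Lee} for products, through a level-$d$ inequality. This route is taken in \cite{Lee,DHH19,DMRTV}; see also the survey \cite{HH}. Many of these works handle larger classes than we do. Our aim is to show that the results of \cite{GMRTV} require neither kind of tool.

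\subsection{Our Results}

We prove the three results announced in \cite{GMRTV}, for the full range of parameters.

\begin{itemize}
\item \prg s for combinatorial rectangles with $m$ coordinates of $w$ bits, with seed length $O(w+\log(m/\eps)\log w)$ (Theorem~\ref{thm:cr}). The bound in \cite[Theorem 5.2]{GMRTV} is
\[
O\big((w+\log(m/\eps))\log w+\log(1/\eps)\log\log(1/\eps)\log\log\log(1/\eps)\big).
\]
The generator of \cite{GY} has a better dependence on $m$ than either.

\item \prg s for read-once \cnf s, also with parity constraints, with seed length $O(\log(n/\eps)\log\log n)$ (Theorem~\ref{thm:cnf}). Negation gives the same for read-once $\mathsf{DNF}$s. In place of $\log\log n$, \cite[Theorems 7.1 and 8.2]{GMRTV} has $(\log\log(n/\eps))^3$, and Lee \cite{Lee} has $(\log\log(n/\eps))^2$ for read-once \cnf s. The bound $O(\log n)+\tO(\log(1/\eps))$ of \cite{DHH20} is better than ours when $\eps$ is large.

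\item $(\eps,(\eps/n)^{O(1)})$-\hsg s for width-3 branching programs, with seed length $O(\log(n/\eps)\log\log n)$ (Theorem~\ref{thm:hsg}). Again \cite[Theorem 6.3]{GMRTV} has the factor $(\log\log(n/\eps))^3$. The \prg\ of Meka, Reingold and Tal \cite{MRT} for this class has seed length $\tO(\log n\log(1/\eps))$, so it does not give this result for small $\eps$.
\end{itemize}

The sandwiching theorem for symmetric functions and the XOR lemma of \cite{GMRTV} are intermediate tools there. We neither use nor reprove them.

\subsection{Techniques}

We keep the framework of \cite{GMRTV}. A restriction is a table $X$ with one column for each input position, and a new input $y$ selects one entry from each column. Averaging the test over $y$ gives its \emph{bias function} $F(X)$. We must show that a small-bias table fools $F$, and that the restricted test is simpler than the original.

\paragraph{A Toy Example.}
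Take a read-once \cnf\ with $m$ clauses of width $w$, and a table with two bits in each column. Put $q=2^{-w}$ and $p=1-q$. Then $F=\prod_i(p+g_i)$, where the $g_i$ depend on disjoint columns and have mean zero. A direct computation shows that $g_i$ has Fourier $\Ll$ norm at most $2^wq$ and second moment at most $(3/4)^wq$.

Expand the product. The term containing the $g_i$ with $i\in I$ satisfies
\[
\Ll\text{ norm}\le 2^{w|I|}\mu(I),\qquad
\text{second moment}\le (3/4)^{w|I|}\mu(I),\qquad
\text{where }\mu(I)=q^{|I|}p^{m-|I|}.
\]
Now $\mu(I)$ is the probability that a random input violates exactly the clauses in $I$, so \emph{these numbers sum to one}. Hence all terms of total width $w|I|\le K$ together have $\Ll$ norm at most $2^K$. By orthogonality, any sum of the other terms has second moment at most $(3/4)^K$. This observation takes the place of a Fourier growth bound. It assumes nothing about the number of clauses or the acceptance probability.

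To transfer the second estimate to a small-bias table, we multiply in one factor at a time and set a term aside as soon as its width exceeds $K$. This is the decomposition of Forbes and Kelley \cite{FK}, applied to whole factors and with width in place of degree. Truncation by total width also appears in \cite{DHH20}. What we add is the comparison of both norms with the same distribution $\mu$, which reduces the whole step to the short proof in Section~\ref{sec:proof}.

\paragraph{Read-Once \cnf s.}
The argument above does not need equal widths. It remains to show that the formula shrinks. If it has many short clauses, some of them already force a negligible acceptance probability, and we discard the rest. Few long clauses survive a restriction, by a count of $k$-tuples in the style of \cite{SSS}. Both ideas occur in \cite{GMRTV}. We apply them with one width threshold per round.

\paragraph{Combinatorial Rectangles.}
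Here the bias function of a coordinate is a sample average, as in \cite{GMRTV,GY}. Its variance is all we need to compute, and the width can be halved until it equals one.

\paragraph{Width 3 Branching Programs.}
We follow the three-step reduction of \cite{GMRTV} to \cnf s with parities. We shorten its first step with a pigeonhole argument and its second with an entropy bound.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:prod} proves the product estimate. Rectangles are treated in Section~\ref{sec:cr}, branching programs in Section~\ref{sec:bp}, and \cnf s in Section~\ref{sec:cnf}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base two. We write $\E[f]$ and $\Var[f]$ for the mean and variance of $f$ on a uniform input. Throughout, $0<\eps\le1/2$, $n\ge4$ and $w\ge2$ in the statements of the main theorems; smaller lengths are covered by padding.

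\paragraph{Pseudorandom Generators and Hitting Set Generators.}
For a random string $Y$, put
\[
\Delta(Y,f)=\big|\E[f(Y)]-\E[f]\big|.
\]
We say that $Y$ \emph{fools} $f$ with error $\eps$ if $\Delta(Y,f)\le\eps$. A map $G$ is a \prg\ for a class if its output on a uniform seed fools every member. It is an $(\eps,\delta)$-\hsg\ if every member with $\E[f]\ge\eps$ accepts its output with probability at least $\delta$. It is \emph{explicit} if it runs in time polynomial in its output length and $1/\eps$.

\paragraph{Small-Bias Spaces.}
Let $\Ll[f]$ be the sum of the absolute values of the Fourier coefficients of $f$. This norm is subadditive and submultiplicative. A conjunction of literals has norm at most $1$. Every Fourier coefficient of a nonnegative function is bounded in absolute value by its mean, so
\begin{equation}\label{eq:l1}
\Ll[f]\le 2^w\E[f]\qquad\text{for } f:\zo^w\to[0,1].
\end{equation}
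A random string $X\in\zo^N$ is \emph{$\delta$-biased} if it fools every character $(-1)^{\sum_{j\in S}x_j}$ with error $\delta$. In that case
\begin{equation}\label{eq:bias}
\Delta(X,f)\le\delta\,\Ll[f]\qquad\text{for every }f.
\end{equation}

\begin{theorem}[\cite{NN,AGHP}]\label{thm:smallbias}
For all $N$ and $0<\delta\le1/2$, a $\delta$-biased string in $\zo^N$ can be sampled from a seed of $O(\log(N/\delta))$ bits. Each of its bits can be computed from the seed and its index in time polynomial in $\log(N/\delta)$.
\end{theorem}

\paragraph{Formulas.}
A \emph{constraint} is a clause (a disjunction of literals) or an equation fixing the parity of a nonempty set of variables. Its \emph{width} is its number of variables. A \cnfx\ is a conjunction of constraints on pairwise disjoint sets of variables, and its \emph{size} is the number of constraints. The two constant functions count as formulas of size zero. A read-once \cnf\ is a \cnfx\ with no parity constraints. Every constraint $C$ satisfies $\Ll[1-C]\le1$, and hence $\Ll[C]\le2$.

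\section{Fooling Products of Low-Variance Functions}\label{sec:prod}

Both of our \prg s rest on the following estimate.

\begin{theorem}\label{thm:prod}
Let $F_1,\dots,F_m:\zo^N\to[0,1]$ depend on pairwise disjoint sets of bits. Put $p_i=\E[F_i]$, $q_i=1-p_i$ and $g_i=F_i-p_i$. Suppose that for some $w_1,\dots,w_m\ge0$ and $t\ge1$,
\[
\E[g_i^2]\le(3/4)^{w_i}q_i,\qquad \Ll[g_i]\le\min\{2^{w_i}q_i,\;t\}\qquad\text{for all }i.
\]
Then for every $K\ge0$, every $(8^{-K}t^{-2})$-biased string $X$ fools $F=\prod_iF_i$ with error $3m\,2^{-K/5}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:prod}}\label{sec:proof}

For $0\le i\le m$ and $I\subseteq[i]$, define
\[
w(I)=\sum_{j\in I}w_j,\qquad
T_i(I)=\prod_{j\in I}g_j\prod_{j\in[i]\setminus I}p_j,\qquad
\mu_i(I)=\prod_{j\in I}q_j\prod_{j\in[i]\setminus I}p_j .
\]
Then $\sum_{I}\mu_i(I)=1$. The hypotheses and the inequality $p_j^2\le p_j$ give
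\begin{equation}\label{eq:terms}
\Ll[T_i(I)]\le2^{w(I)}\mu_i(I),\qquad \E[T_i(I)^2]\le(3/4)^{w(I)}\mu_i(I).
\end{equation}
On a uniform input the $g_j$ are independent with mean zero. So for fixed $i$, the functions $T_i(I)$ are pairwise orthogonal.

Let $P_i$ be the truncated expansion of $F_1\cdots F_i$, and let $H_i$ be the part that is cut off at step $i$:
\[
P_i=\sum_{\substack{I\subseteq[i]\\ w(I)\le K}}T_i(I),\qquad
H_i=P_{i-1}F_i-P_i=\sum_{\substack{I\subseteq[i]\\ w(I\setminus\{i\})\le K<w(I)}}T_i(I).
\]
Each term of $H_i$ is $g_i$ times a different term of $P_{i-1}$. Summing \eqref{eq:terms} over $I$ therefore yields
\[
\Ll[P_i]\le2^K,\qquad \Ll[H_i]\le t\,2^K,\qquad \E[H_i^2]\le(3/4)^K .
\]
By \eqref{eq:bias}, applied to $P_m$ and to $H_i^2$,
\[
\Delta(X,P_m)\le4^{-K},\qquad \E[H_i(X)^2]\le(3/4)^K+2^{-K}\le2(3/4)^K.
\]
Since $P_0=1$, we have the telescoping identity
\[
F-P_m=\sum_{i=1}^mH_i\,F_{i+1}\cdots F_m .
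\]
Thus $|F-P_m|\le\sum_i|H_i|$ at every point. Also $\E[P_m]=\prod_jp_j=\E[F]$. By Cauchy--Schwarz,
\[
\Delta(X,F)\le\Delta(X,P_m)+\sum_{i=1}^m\E\big[|H_i(X)|\big]
\le4^{-K}+\sqrt2\,m\,(3/4)^{K/2}\le3m\,2^{-K/5},
\]
where the last step uses $(3/4)^{5/2}<1/2$. \qed

\subsection{Restrictions and Bias Functions}

Let $f$ be a Boolean function on $(\zo^b)^n$. A \emph{table} $X$ has an entry $X_{j,a}\in\zo^b$ for each column $j\in[n]$ and each row $a\in\zo^v$. We call $X$ $\delta$-biased if it is $\delta$-biased as a string of $n2^vb$ bits. For $y\in(\zo^v)^n$, define
\[
X[y]=(X_{1,y_1},\dots,X_{n,y_n}),\qquad f_X(y)=f(X[y]),\qquad F(X)=\E[f_X].
\]
We call $f_X$ the \emph{restriction} of $f$, and $F$ its \emph{bias function}. The next lemma shows that for a product, the variance is essentially all that has to be checked.

\begin{lemma}\label{lem:step}
Let $f=\prod_{i=1}^mf_i$, where the Boolean functions $f_i$ read pairwise disjoint sets of positions and $f_i$ reads $w_i$ bits in total. Let $F_i$ be the bias function of $f_i$, and let $q_i=1-\E[f_i]$. Suppose that for some $t\ge1$ and all $i$,
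\[
\Var[F_i]\le(3/4)^{w_i}q_i,\qquad \Ll[1-f_i]\le t.
\]
If $X$ is an $(8^{-K}t^{-2})$-biased table and $Y\in(\zo^v)^n$ is independent of $X$, then
\[
\Delta(X[Y],f)\le3m\,2^{-K/5}+\E_X\big[\Delta(Y,f_X)\big].
\]
\end{lemma}

\begin{proof}
For fixed $y$, the map $X\mapsto f_i(X[y])$ is $f_i$ applied to distinct bits of the table. The function $F_i$ is an average of such maps. Hence $\E[F_i]=\E[f_i]$, and by \eqref{eq:l1},
\[
\Ll\big[F_i-\E[F_i]\big]\le\Ll[1-F_i]\le\Ll[1-f_i]\le\min\{2^{w_i}q_i,\;t\}.
\]
The $f_i$ read disjoint positions, so $F=\prod_iF_i$ and the $F_i$ read disjoint columns. Theorem~\ref{thm:prod} gives $|\E_X[F(X)]-\E[f]|\le3m\,2^{-K/5}$. Finally, for each fixed $X$, the quantity $\E_Y[f(X[Y])]$ differs from $F(X)$ by $\Delta(Y,f_X)$.
\end{proof}

\section{A \prg\ for Combinatorial Rectangles}\label{sec:cr}

A \emph{combinatorial rectangle} of size $m$ and width $w$ is a function $f(x_1,\dots,x_m)=\prod_if_i(x_i)$ with $f_i:\zo^w\to\zo$.

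\begin{theorem}\label{thm:cr}
Rectangles of size $m$ and width $w$ have an explicit \prg\ with error $\eps$ and seed length $O(w+\log(m/\eps)\log w)$.
\end{theorem}

The generator halves the width in each round. We first analyze one round.

\begin{lemma}\label{lem:cr}
Let $v=\lceil w/2\rceil$. Suppose that $Y$ fools all rectangles of size $m$ and width $v$ with error $\gamma$. Let $X$ be an independent $(8^{-K}4^{-w})$-biased table with $m$ columns, $2^v$ rows and $w$-bit entries. Then $X[Y]$ fools all rectangles of size $m$ and width $w$ with error $\gamma+3m\,2^{-K/5}$.
\end{lemma}

\begin{proof}
On a uniform table, $F_i(X)=2^{-v}\sum_af_i(X_{i,a})$ is an average of $2^v$ independent bits. So
\[
\Var[F_i]=2^{-v}q_i(1-q_i)\le(3/4)^wq_i .
\]
By \eqref{eq:l1}, we may apply Lemma~\ref{lem:step} with $t=2^w$. Each $f_X$ is a rectangle of width $v$, so $\Delta(Y,f_X)\le\gamma$.
\end{proof}

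\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Put $r=\lceil\log w\rceil$, $w_j=\lceil w/2^j\rceil$ and $K=\lceil5\log(3m(r+1)/\eps)\rceil$. A rectangle of width $w_r=1$ is zero or a conjunction of literals. Hence a $2^{-K}$-biased string $Y_r\in\zo^m$ fools it with error $2^{-K}$. For $j=r-1,\dots,0$, let $Y_j=X_j[Y_{j+1}]$, where $X_j$ is a fresh table as in Lemma~\ref{lem:cr} for width $w_j$. The output $Y_0$ has error at most $3m(r+1)2^{-K/5}\le\eps$.

By Theorem~\ref{thm:smallbias}, the seed length is
\[
\sum_{j=0}^rO(w_j+\log m+K)=O(w+rK)=O(w+\log(m/\eps)\log w),
\]
since $r\log(r+1)=O(w)$. The generator is explicit because it needs to compute only one entry in each column of each table.
\end{proof}

\section{\hsg s for Width 3 Branching Programs}\label{sec:bp}

A (read-once) \emph{branching program} of width $d$ has layers $V_0,\dots,V_n$ of at most $d$ states each. Layer $V_0$ consists of the start state, and $V_n=\{\Acc,\Rej\}$. For $i<n$, each state of $V_i$ has two edges into $V_{i+1}$, and the bit $x_{i+1}$ selects one of them. The program accepts $x$ if the resulting path ends at $\Acc$. We identify a program with the function it computes.

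\begin{theorem}\label{thm:hsg}
Width-3 programs of length $n$ have an explicit $(\eps,(\eps/n)^{O(1)})$-\hsg\ with seed length $O(\log(n/\eps)\log\log n)$.
\end{theorem}

As in \cite{GMRTV}, we pass to programs with sudden death, then to intersections of width-2 programs, and then to \cnfx\ formulas. The last class is handled by Theorem~\ref{thm:cnf}, whose proof does not use this section.

\subsection{Reduction to Sudden Death}

In a \emph{sudden death program}, each state is either \emph{live} or \emph{dead}, and each layer has at most two live states. The start state and $\Acc$ are live, and $\Rej$ is dead. An input is accepted exactly when its path meets no dead state.

\begin{lemma}\label{lem:sd}
For every width-3 program $f$ there are $k\in\{0,\dots,n-1\}$ and a sudden death program $h$ on $n-k$ bits such that $h(x)\le f(0^kx)$ for all $x$, and $\E[h]\ge\E[f]/n$.
\end{lemma}

\begin{proof}
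Let $p(s)$ be the probability that $f$ accepts when started from state $s$, and let $a_i=\min_{s\in V_i}p(s)$. Each $p(s)$ is an average of values in the next layer, so
\[
\E[f]=a_0\ge a_1\ge\dots\ge a_n=0 .
\]
Choose $k$ with $a_k-a_{k+1}\ge\E[f]/n$. Start $h$ at the state $s\in V_k$ reached by $0^k$. In each later layer, declare one state of minimum $p$ to be dead.

Condition on the first dead state that a path from $s$ meets, if there is one. Then $f$ accepts with probability at most $a_{k+1}$. Hence $\E[h]\ge p(s)-a_{k+1}\ge a_k-a_{k+1}$.
\end{proof}

\subsection{From Sudden Death to Intersections of Width 2 Programs}

\begin{lemma}\label{lem:int}
Let $h$ be a sudden death program with $\E[h]=\rho>0$. Then some product $h'$ of width-2 programs on disjoint variables satisfies $h'\le h$ and $\E[h']\ge\rho^{12}$.
\end{lemma}

\begin{proof}
Number the layers of $h$ from $0$ to $n$. Call a live state \emph{risky} if it has an edge to a dead state, and \emph{safe} otherwise. Let $x$ be uniform in $h^{-1}(1)$, and let $S_0,\dots,S_n$ be its path. This is a Markov chain, because the accepted inputs through a given state form a product of a set of prefixes and a set of suffixes.

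Let $r_i=\Pr[S_i\text{ is risky}]$. At a risky state the next bit of $x$ is forced. By the chain rule for entropy,
\[
n-\log(1/\rho)=\sum_{i<n}\mathrm{H}(x_{i+1}\mid x_1,\dots,x_i)\le\sum_{i<n}(1-r_i),
\qquad\text{so}\qquad \sum_ir_i\le\log(1/\rho).
\]
Among the layers that contain a risky state, let $A$ consist of those with $r_i\le1/4$, and $B$ of the others. Then $|B|\le4\log(1/\rho)$.

Each layer in $A$ has exactly one safe state, which is visited with probability at least $3/4$. Given that the path visits the safe state of the previous layer of $A$, the state $S_i$ is therefore risky with probability at most $4r_i/3$. We have $1-4z/3\ge8^{-z}$ on $[0,1/4]$, by convexity and a check at the endpoints. So the Markov property gives
\[
\Pr[S_i\text{ is safe for all }i\in A]\ge\prod_{i\in A}(1-4r_i/3)\ge\rho^3.
\]
Condition on this event, and fix the most likely joint value of the pairs $(S_i,S_{i+1})$ for $i\in B$. There are at most $4^{|B|}\le\rho^{-8}$ values. We have now prescribed a live state $s_i$ in each layer of
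\[
J=\{0,n\}\cup A\cup B\cup\{i+1:i\in B\},
\]
and at least a $\rho^{11}$ fraction of the accepted inputs visit all these states.

For consecutive elements $i<j$ of $J$, let $h_i$ indicate that $x_{i+1},\dots,x_j$ lead from $s_i$ to $s_j$. If $j=i+1$, then $h_i$ is a function of one bit. Otherwise $i\notin B$, so $s_i$ is safe, and the layers strictly between $i$ and $j$ have no risky states. A path from $s_i$ then stays among live states up to layer $j$. In both cases $h_i$ has width 2, and the paths it accepts avoid dead states. Thus $h'=\prod_ih_i$ satisfies $h'\le h$ and $\E[h']\ge\rho\cdot\rho^{11}$.
\end{proof}

\subsection{From Width 2 Programs to \cnfx}

The next lemma uses the description of width-2 programs by decision lists \cite{SaksZ,BTW}, which we prove along the way.

\begin{lemma}\label{lem:w2}
For every width-2 program $h$ there is a \cnfx\ $g\le h$ on the same variables with $\E[g]\ge\E[h]^6$.
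\end{lemma}

\begin{proof}
Label the states of each layer by elements of $\mathbb F_2$, with $\Acc=1$. The state after $i$ steps satisfies $\sigma_i=\alpha_i(x_i)\sigma_{i-1}+\beta_i(x_i)$ for some functions $\alpha_i,\beta_i$. We claim that for every affine function $A$ of the variables after $x_i$, the function $\sigma_i+A$ has the form
\[
\text{if $z_1$ then $A_1$, \ else if $z_2$ then $A_2$, \ \dots, \ else if $z_\ell$ then $A_\ell$, \ else $A_{\ell+1}$.}
\]
Here the $z_j$ are literals on distinct variables among $x_1,\dots,x_i$, and the \emph{leaves} $A_j$ are affine.

We use induction on $i$, the case $i=0$ being trivial. If $\alpha_i\equiv1$, absorb $\beta_i(x_i)$ into $A$. Otherwise $\alpha_i(b)=0$ for some $b$, and we begin the list with the test $x_i=b$. If the test succeeds, the function is affine. If it fails, the function is affine or is covered by the induction hypothesis. This proves the claim.

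Take such a list for $h$, which we may assume is not constant. After substituting known values, no leaf involves a variable tested on the way to it. A uniform input reaches leaf $j$ with probability at least $2^{-j}$, and reaches leaf $j$ or a later one with probability $2^{1-j}$. A nonconstant leaf is balanced.

Suppose first that $A_1\equiv1$. Let $A_{j+1}$ be the first leaf that is not identically $1$, and take $g=z_1\vee\dots\vee z_j$. With $\theta=2^{-j}$, we have $\E[g]=1-\theta$ and $\E[h]\le1-\theta/4$. Moreover $(1-\theta/4)^6\le1-\theta$ on $[0,1/2]$, by convexity and $(7/8)^6<1/2$.

Suppose instead that $A_1\not\equiv1$, so that $\E[h]\le3/4$. Let $A_j$ be the first leaf that is not identically $0$. Let $g$ indicate that the input reaches this leaf and $A_j=1$. This is a conjunction of literals and at most one parity constraint on other variables. We have $\E[g]\ge2^{-j-1}\ge\E[h]/4\ge\E[h]^6$, since $(3/4)^5<1/4$.
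\end{proof}

\subsection{The Hitting Set Generator}

\begin{proof}[Proof of Theorem~\ref{thm:hsg}]
Put $\gamma=(\eps/n)^{72}$. Take the output of the \prg\ of Theorem~\ref{thm:cnf} with error $\gamma/2$, and overwrite its first $k$ bits with zeros. Here $k\in\{0,\dots,n-1\}$ is chosen with $\lceil\log n\rceil$ fresh bits, so that each value has probability at least $1/(2n)$.

Suppose $\E[f]\ge\eps$. Apply Lemma~\ref{lem:sd}, then Lemma~\ref{lem:int}, and then Lemma~\ref{lem:w2} to each factor. This gives a value of $k$ and a \cnfx\ $g$ on the last $n-k$ bits such that $g(x)\le f(0^kx)$ and $\E[g]\ge\gamma$. For this $k$, the formula $g$ accepts the output with probability at least $\gamma/2$. Hence $f$ accepts it with probability at least $\gamma/(4n)$.
\end{proof}

\section{\prg s for Read-Once \cnf s with Parities}\label{sec:cnf}

\begin{theorem}\label{thm:cnf}
The class of \cnfx\ formulas on $n$ variables has an explicit \prg\ with error $\eps$ and seed length $O(\log(n/\eps)\log\log n)$.
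\end{theorem}

Fix $K=\lceil5\log(6n^2/\eps)\rceil$ and $\eta=2^{-K/5}$. Throughout this section, $X$ is a $2^{-16K}$-biased table with $n$ columns, two rows and one-bit entries. A column fixes its variable if its two entries agree, and otherwise keeps or negates it. This is the ``bounded independence plus noise'' restriction of \cite{HLV,FK}, written as a table. In particular, a restriction of a \cnfx\ is again a \cnfx.

We show that one restriction preserves the acceptance probability and, in effect, reduces the size from $16^uK$ to $3\cdot8^uK$.

\subsection{Restrictions Preserve the Bias}

\begin{lemma}\label{lem:cnfbias}
If $f$ is a \cnfx\ and $Y\in\zo^n$ is independent of $X$, then
\[
\Delta(X[Y],f)\le3n\eta+\E_X\big[\Delta(Y,f_X)\big].
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:step} with $t=1$ to the at most $n$ constraints of $f$. Only the variances, which are taken over a uniform table, need to be checked.

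For a clause of width $w$ we have $q_i=2^{-w}$. Here $1-F_i$ is a product of $w$ independent factors, one for each literal, namely the fraction of entries in its column that falsify it. Each factor equals $0,\frac12,1$ with probabilities $\frac14,\frac12,\frac14$, and so has second moment $3/8$. Thus $\Var[F_i]\le(3/8)^w=(3/4)^wq_i$.

For a parity constraint of width $w$ we have $q_i=1/2$. Here $F_i$ equals $1/2$ unless all $w$ variables are fixed, which has probability $2^{-w}$. Thus $\Var[F_i]\le2^{-w}/4\le(3/4)^wq_i$.
\end{proof}

\subsection{Restrictions Shrink the Formula}

Fix an integer $u$ with $1\le u\le K$, and put $M=8^uK$. Call a clause \emph{long} if its width exceeds $3u$. Call all other constraints, including all parities, \emph{short}. A uniform input violates a short constraint with probability at least $8^{-u}$.

\begin{lemma}\label{lem:shrink}
Let $f$ be a \cnfx\ of size at most $2^uM$, with at most $M$ short constraints. Then $f_X$ has size at most $3M$, except with probability $2\eta$.
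\end{lemma}

\begin{proof}
Mark $3u$ literals in each long clause. Say that the clause \emph{survives} if $X$ fixes none of its marked literals to true. A long clause that does not survive disappears from $f_X$. So it suffices to show that the number $N$ of survivors satisfies $\Pr[N\ge2M]\le2\eta$.

Let $k=\lceil K/u\rceil$, so that $k\le M$ and $K\le uk\le2K$. The event that $k$ given long clauses all survive depends on $6uk$ bits of the table. On a uniform table its probability is $(3/4)^{3uk}=(27/64)^{uk}$. By \eqref{eq:l1} and \eqref{eq:bias}, its probability under $X$ is at most
\[
(27/64)^{uk}+2^{-16K}2^{6uk}\le(27/64)^{uk}+4^{-uk}\le2\,(27/64)^{uk}.
\]
There are at most $(2^uM)^k/k!$ sets of $k$ long clauses. If $N\ge2M$, then $\binom Nk\ge M^k/k!$ of these sets survive. By Markov's inequality,
\[
\Pr[N\ge2M]\le2^{uk}\cdot2\,(27/64)^{uk}\le2\,(27/32)^K\le2\eta.\qedhere
\]
\end{proof}

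\subsection{The Recursive Construction}

\begin{lemma}\label{lem:round}
Let $1\le u\le K$ be an integer. Suppose that $Y$ is independent of $X$ and fools every \cnfx\ of size at most $3\cdot8^uK$ with error $\gamma$. Then $X[Y]$ fools every \cnfx\ of size at most $16^uK$ with error $\gamma+6n\eta$.
\end{lemma}

\begin{proof}
If $f$ has at most $M$ short constraints, Lemmas~\ref{lem:cnfbias} and~\ref{lem:shrink} give $\Delta(X[Y],f)\le\gamma+(3n+2)\eta$.

Otherwise, let $f'$ be the conjunction of exactly $M$ short constraints of $f$. Then $0\le f\le f'$ and $\E[f']\le(1-8^{-u})^M\le e^{-K}\le\eta$. The first case applies to $f'$. Hence both $\E[f]$ and $\E[f(X[Y])]$ lie between $0$ and $\gamma+(3n+3)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cnf}]
Let $u_0=\lceil\log n\rceil\le K$ and $u_{j+1}=\lceil(3u_j+2)/4\rceil$. Then
\[
3\cdot8^{u_j}\le16^{u_{j+1}}\qquad\text{and}\qquad u_{j+1}-5\le\tfrac34(u_j-5).
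\]
Let $r$ be the first index with $u_r\le5$. The sequence decreases strictly until then, so $r<n$, and the second inequality gives $r=O(\log\log n)$.

A \cnfx\ of size at most $16^{u_r}K\le2^{20}K$ has $\Ll$ norm at most $2^{2^{20}K}$. So a $2^{-(2^{20}+1)K}$-biased string $Y_r\in\zo^n$ fools it with error $2^{-K}\le\eta$. Take independent copies $X_0,\dots,X_{r-1}$ of $X$, and output
\[
Y_0=X_0[X_1[\cdots X_{r-1}[Y_r]\cdots]].
\]
By $r$ applications of Lemma~\ref{lem:round}, $Y_0$ fools every \cnfx\ of size at most $16^{u_0}K$ with error $6n(r+1)\eta\le\eps$. Since $16^{u_0}K\ge n$, this covers every \cnfx\ on $n$ variables. Each of the $r+1$ small-bias strings costs $O(K)$ seed bits, for a total of $O(\log(n/\eps)\log\log n)$.
\end{proof}

\end{document}
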